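# Three-term relations for balanced ₄F₃ series as limits of ₉F₈ relations: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

The function $M$, defined below, combines two very-well-poised ${}_9F_8(1)$ series and has 56 translates under $W(E_7)$. Any three translates are linearly related, and the relations fall into five *Euclidean types* (Roy [R]; see Lievens and Van der Jeugt [LV] for the $q$-analogue).

The functions $J$ and $L$ each combine two balanced ${}_4F_3(1)$ series. They have 32 and 12 translates under $W(D_6)$. Any three of these 44 functions are linearly related, and the relations fall into eighteen types [FGS, Mi, GMS1].

The main theorem of Green, Mishev and Stade [GMS2, Theorem 8.3] says that each of the eighteen types is a limit of $M$-relations, and it lists the Euclidean types from which each arises. Theirs is the only proof I know. It obtains two limits of $M$ from Barnes integrals, using Barnes' second lemma, a ${}_7F_6$ representation and further transformations. It matches the translates in a 56-entry table and works out one of the eighteen cases. The other cases are to follow by combining relations, with the details omitted.

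The proof given here treats all triples at once. It has three new steps.

1. In suitable coordinates, **one termwise limit** gives both $J$ and $L$ directly from their definitions.
2. **One telescoping identity**, together with symmetry, expresses all 56 normalized functions in terms of two of them, with convergent coefficients.
3. **A count of sign changes** shows that the 44 limit functions are pairwise linearly independent over the field generated by gamma functions.

Cramer's rule then finishes the proof. Step 3 shows that no relation degenerates and that every relation is unique up to a factor, so no coefficients need to be compared with the published ones. This uniqueness is not part of the original theorem.

I use no lemma of [GMS2] and no known three-term relation. Besides textbook facts, the inputs are those needed to state the theorem: the invariances of $M,J,L$ and the list of the eighteen types.

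The symmetric coordinates, and the use of the stabilizer of a limiting direction, follow [BRS, BR]. Building all relations from one is suggested in [GMS2]. Termwise limits of very-well-poised series are a classical device [B]. Lemma 3 adapts the classical proof of Descartes' rule of signs by Rolle's theorem.

## 2. Definitions and statement

Write $\Gamma[a,b,\dots]=\Gamma(a)\Gamma(b)\cdots$ and $\Gamma(a\pm b)=\Gamma[a+b,a-b]$. We use Stirling's formula in the form
$$\Gamma(t+c)/\Gamma(t)=t^c\,(1+O(1/t))\qquad(t\to\infty,\ |\arg t|\le 3\pi/4).$$

### The function $M$

For $y_0+\dots+y_7=2$, put
$$V_i=\pi\sum_{n\ge0}(n+y_i)\prod_{k=0}^7\frac{\Gamma(n+y_i+y_k)}{\Gamma(n+1+y_i-y_k)},$$
$$M_{ij}(y)=\frac{V_i-V_j}{\sin\pi(y_j-y_i)\;\Gamma(y_i+y_j)\prod_{k\ne i,j}\Gamma[y_i+y_k,\,y_j+y_k]}.\tag{1}$$
The function $M(a;b;c,\dots,h)$ of [GMS2] is $M_{07}(y)$, where
$$a=2y_7,\qquad (b,h,g,f,e,d,c)=(y_0+y_7,\dots,y_6+y_7).$$

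Use coordinates $z=(s,\xi)\in\mathbb C\times\mathbb C^6$, with $A=\frac12(1+\xi_1+\dots+\xi_6)$ and
$$y_0=\tfrac A2+s,\qquad y_1=\tfrac A2-s,\qquad y_{k+1}=\xi_k+\tfrac{1-A}2\quad(1\le k\le6).$$
Varying $s$ moves $b$ and $h$ in opposite directions and fixes $a,c,\dots,g$. This is the limiting direction used in [GMS2].

The 56 linear forms $\pm(y_i+y_j-\frac12)$ are the *weights*. They are the forms $\tau=\varepsilon s+\sigma\cdot\xi$ of the following two kinds:

- *$L$-weights*: $\varepsilon=\pm1$ and $\sigma=\pm e_k$, with independent signs;
- *$J$-weights*: $\varepsilon=0$ and $\sigma=\frac12(\pm1,\dots,\pm1)$, with an even number of minus signs.

Call $\sigma$ the *label* of $\tau$. There are 44 labels. In [GMS2] the weights are written $\pm v(i,j)$ and the label map is $\gamma_1$.

Since $\sum(y_i-\frac14)^2=2s^2+\sum\xi_k^2$, the squared Euclidean distance between weights is
$$dd(\tau,\tau')=\tfrac12(\varepsilon-\varepsilon')^2+|\sigma-\sigma'|^2.\tag{2}$$
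The *Euclidean type* of a triple lists its three values of $dd$ in weakly increasing order.

The linear changes of $z$ that permute the weights form the group $\operatorname{Aut}(E_7)=W(E_7)$. The function $M$ is invariant under the stabilizer $W(E_6)$ of the weight $b-\frac12$. This is the group form of Bailey's four-term transformation [R]. Its 56 translates $M_\tau$ are therefore well defined by the following rule.

> **(F)** If $y_0,\dots,y_7$ are *any* affine functions of $z$ with sum 2 such that the forms $\pm(y_i+y_j-\frac12)$ are the 56 weights, then $M_\tau=M_{ij}(y)$ for $\tau=y_i+y_j-\frac12$.

### The functions $J$ and $L$

Put
$$(q_0,q_1,q_2,q_3)=\tfrac14+\tfrac12(\xi_1+\xi_2+\xi_3,\ \xi_1-\xi_2-\xi_3,\ -\xi_1+\xi_2-\xi_3,\ -\xi_1-\xi_2+\xi_3),$$
where $\frac14$ is added to each entry. Define $p_0,\dots,p_3$ in the same way from $\xi_4,\xi_5,\xi_6$. Then
$$(A,B,C,D)=(p_0+q_k)_{k=0}^3,\qquad(1,E,F,G)=(1+p_0-p_k)_{k=0}^3$$
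parametrizes the hyperplane $E+F+G-A-B-C-D=1$. Let
$$\Phi_i(p,q)=\sum_{n\ge0}\prod_{k=0}^3\frac{\Gamma(n+p_i+q_k)}{\Gamma(n+1+p_i-p_k)}.$$
Its terms are $O(n^{-2})$, locally uniformly in $\xi$. The definitions of $L$ and $J$ read
$$L=\frac{\Phi_0(p,q)-\Phi_1(p,q)}{\Delta_L},\qquad \Delta_L=\sin\pi(p_1-p_0)\prod_{k=0}^3\Gamma[p_0+q_k,\,p_1+q_k],$$
$$J=\frac{\Phi_0(p,q)+\Phi_0(q,p)}{\Delta_J},\qquad \Delta_J=\sin\pi A\prod_{k=0}^3\Gamma[p_0+q_k,\,q_0+p_k].$$

The group $W(D_6)$ acts on $\xi$ by permutations and even numbers of sign changes. The function $L$ is invariant under the stabilizer of $e_4$ [Mi], and $J$ under the stabilizer of $\omega=\frac12(1,\dots,1)$ [FGS]. The 44 translates $P_\sigma$ are defined by
$$P_{ge_4}(\xi)=L(g^{-1}\xi),\qquad P_{g\omega}(\xi)=J(g^{-1}\xi)\qquad(g\in W(D_6)).$$

### Coefficients and limits

Let $\mathcal K$ be the field generated over $\mathbb C$ by the functions $\Gamma(\ell)$, where $\ell$ is a nonconstant affine form in $z$ with rational coefficients. It contains $\ell$ and $\sin\pi\ell$. Define $K\subset\mathcal K$ in the same way using forms in $\xi$ alone. The published $M$-relations have coefficients in $\mathcal K$, and the published $J/L$-relations have coefficients in $K$.

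An arrow $f\to f^\infty$ denotes the limit as $|\operatorname{Im}s|\to\infty$ with $\operatorname{Re}s$ bounded, for fixed generic $\xi$. *Generic* means outside a countable union of proper analytic subsets.

For a weight $\tau=\varepsilon s+\sigma\cdot\xi$, set $\widehat M_\tau=\nu_\tau M_\tau$, where
$$\nu_\tau=\frac2\pi\begin{cases}\Gamma(\frac32+\tau)\,\Gamma(\frac12+\varepsilon s)^4,&\varepsilon\ne0,\\[2pt] \Gamma(\frac12-\tau)\,\Gamma(\frac12\pm s)\,\Gamma(1+\tau\pm s),&\varepsilon=0.\end{cases}$$

**Theorem.** *Let $\tau_1,\tau_2,\tau_3$ be weights with distinct labels $\sigma_1,\sigma_2,\sigma_3$.*

**(a)** *There are nontrivial relations $\sum d_iM_{\tau_i}=0$ over $\mathcal K$ and $\sum c_iP_{\sigma_i}=0$ over $K$. Each is unique up to a common factor and has no zero coefficient.*

**(b)** *Given any two such relations, the second is the term-by-term limit of a multiple of the first. That is, for some $\mu\in\mathcal K^\times$,*
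$$\mu d_i/\nu_{\tau_i}\to c_i\quad\text{and}\quad\widehat M_{\tau_i}\to P_{\sigma_i}\qquad(i=1,2,3).$$

**(c)** *For each triple of distinct labels, the Euclidean types of the weight triples with those labels are exactly as follows. Orbits are numbered as in* [GMS1, §4].

| Triple of labels | Euclidean types |
|---|---|
| $JJJ$, Hamming type 222, 224, 244, 444 or 246 | equal to the Hamming type |
| $LLL$, coherent (no two labels opposite) | 222, 244 |
| $LLL$, incoherent | 224, 444, 246 |
| $JLL$, orbit 1 | 222, 224 |
| $JLL$, orbit 2 | 224, 244 |
| $JLL$, orbit 3 | 244, 246 |
| $JLL$, orbit 4 | 244, 444 |
| $LJJ$, orbits 1, …, 7 | respectively 222, 244, 224, 224, 444, 244, 246 |

To recover [GMS2, Theorem 8.3], apply (b) to the published $J/L$-relation and to Roy's relation of the relevant Euclidean type, carried to $\tau_1,\tau_2,\tau_3$ by a change of variable in $W(E_7)$.

## 3. One limit

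Let $\widetilde Q$ be the group generated by $W(D_6)$ and $s\mapsto-s$. It is transitive on the $L$-weights and on the $J$-weights. The definitions give
$$\widehat M_\tau\circ g=\widehat M_{\tau\circ g}\qquad(g\in\widetilde Q).\tag{3}$$

The key is to evaluate $M_\tau$ using a different choice of $y$ in (F). From now on, take
$$y_k=p_k+\tfrac s2,\qquad y_{k+4}=q_k-\tfrac s2\qquad(0\le k\le3).$$
The forms $y_i+y_j-\frac12$ are now $s\pm\xi_k$ for $k\ge4$, $-s\pm\xi_k$ for $k\le3$, and the sixteen $J$-weights with an even number of minus signs in each half. Together with their negatives, these are all the weights, so (F) applies. We need three of them:
$$u=y_0+y_1-\tfrac12=s+\xi_4,\qquad v=y_0+y_4-\tfrac12=\omega\cdot\xi,\qquad w=y_1+y_4-\tfrac12=v-\xi_5-\xi_6.$$

**Lemma 1.** *If $\tau$ has label $\sigma$, then $\widehat M_\tau\to P_\sigma$. If $\varepsilon=1$, this also holds as $s\to+\infty$ through real values.*

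*Proof.* For $0\le i\le3$, the $n$th term of $\frac{2s}\pi V_i$ is the $n$th term of $\Phi_i(p,q)$ multiplied by
$$s(s+2n+2p_i)\prod_{k=0}^3\frac{\Gamma(s+n+p_i+p_k)}{\Gamma(s+n+1+p_i-q_k)}=\frac{s(s+2n+2p_i)}{(s+n)^2}\Bigl(1+O\bigl(|s+n|^{-1}\bigr)\Bigr).$$
Here we used Stirling's formula and $\sum(p_k+q_k)=2$.

Let $s\to\infty$ with $\operatorname{Re}s$ bounded below. Eventually $|s+n|\ge\frac12(|s|+n)$ for all $n\ge0$. So the multiplier is bounded uniformly in $n$, and it tends to 1 for each $n$. Dominated convergence gives the first limit below. Exchanging $(p,s)$ with $(q,-s)$ gives the second, for $\operatorname{Re}s$ bounded above:
$$\tfrac{2s}\pi V_i\to\Phi_i(p,q),\qquad \tfrac{2s}\pi V_{i+4}\to-\Phi_i(q,p).\tag{4}$$

Put $\eta=p_0-q_0$. By (1), (F) and the reflection formula,
$$\tfrac{2s}\pi(V_0-V_1)=m_u\widehat M_u,\qquad \tfrac{2s}\pi(V_0-V_4)=m_v\widehat M_v,\tag{5}$$
where
$$m_u=\Delta_L\cdot\frac{s}{\frac12+s+\xi_4}\cdot\frac{\Gamma(\frac12+s\pm\xi_5)\,\Gamma(\frac12+s\pm\xi_6)}{\Gamma(\frac12+s)^4},$$
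$$m_v=\Delta_J\cdot\frac{s\prod_{k=4}^6\Gamma(\frac12+s+\xi_k)}{\Gamma[\frac12+s,\ 1+v+s,\ 1+\eta+s]}\cdot\frac{\prod_{k=1}^3\Gamma(\frac12-s+\xi_k)}{\Gamma[\frac12-s,\ 1+v-s,\ -\eta-s]}.$$
We have $v+\eta=\xi_4+\xi_5+\xi_6$ and $v-\eta=\xi_1+\xi_2+\xi_3$. Hence all four fractions tend to 1 by Stirling's formula, and
$$m_u\to\Delta_L,\qquad m_v\to\Delta_J.\tag{6}$$

Equations (4)–(6) give $\widehat M_u\to L$ and $\widehat M_v\to J$. The first of these needs only that $\operatorname{Re}s$ be bounded below. The other weights follow from (3). ∎

## 4. One relation

Let $R$ be the ring of those $f\in\mathcal K$ that have a limit $f^\infty\in K$. It is stable under $\widetilde Q$, and $f$ is a unit of $R$ whenever $f^\infty\ne0$.

**Lemma 2.** *Every $\widehat M_\tau$ lies in $\Lambda=R\widehat M_u+R\widehat M_v$.*

*Proof.* Let $g$ change the signs of $\xi_5$ and $\xi_6$. It exchanges $y_0$ with $y_1$ and $y_2$ with $y_3$, and so exchanges $v$ with $w$. Applying $g$ to (5) gives $\frac{2s}\pi(V_1-V_4)=m_w\widehat M_w$, where $m_w=m_v\circ g$. The identity $(V_0-V_1)-(V_0-V_4)+(V_1-V_4)=0$ becomes
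$$m_u\widehat M_u-m_v\widehat M_v+m_w\widehat M_w=0.$$
By (6), all three coefficients are units. Thus any two of $\widehat M_u,\widehat M_v,\widehat M_w$ generate $\Lambda$.

It follows that $\Lambda$ is stable under every element of $\widetilde Q$ that preserves $\{u,v\}$ or $\{v,w\}$. The permutations of $\xi$ fixing $\xi_4$ preserve $\{u,v\}$. The maps $\xi_3\leftrightarrow\xi_4$, $g$ and $s\mapsto-s$ preserve $\{v,w\}$. These elements generate $\widetilde Q$. Since every weight is in the orbit of $u$ or $v$, the lemma follows from (3). ∎

## 5. Independence

We show that elements of $\mathcal K$ change sign boundedly often along certain arithmetic progressions, whereas $J(\xi)/J(-\xi)$ and $L(\xi)/L(-\xi)$ do not.

Call a meromorphic function *real* if it is real at real points. Let $\lambda=(0,e_1+e_2)$, and fix an integer $m\ge1$. For real $f$, let $S_m(f)$ be the supremum, over real $z$, of the number of sign changes of
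$$\bigl(f(z+n\lambda)\bigr)_{n\in m\mathbb Z},$$
with zeros and singular points skipped.

Any finite alternation of signs survives a small change of $z$. We may therefore ignore any null set of base points $z$. In particular, we may assume that the progression avoids the zeros and singularities of any given nonzero functions.

Put $\nabla f(z)=f(z+m\lambda)-f(z)$. Then
$$S_m(fg^{\pm1})\le S_m(f)+S_m(g),\qquad S_m(f)\le S_m(\nabla f)+1.\tag{7}$$
The first inequality holds because a product changes sign between two points only if a factor does. For the second, if $f$ passes from negative to positive between two points of the progression, then $\nabla f>0$ at some step between them, and similarly with the signs reversed. Note also that replacing $m$ by a multiple cannot increase $S_m$.

**Lemma 3.** *If $f\in\mathcal K$ is real, then $S_m(f)<\infty$ for some $m$.*

*Proof.* Write $f=f_1/f_2$, where the $f_i$ are polynomials in finitely many $\Gamma(\ell)$. Taking real or imaginary parts in $ff_2=f_1$, we may assume that their coefficients are real. Choose $m$ so that translation by $m\lambda$ changes each $\ell$ by an even integer. Then $S_m(\Gamma(\ell))\le1$, because $\Gamma$ is positive on the positive axis and its sign has period 2 on the negative axis.

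Call $t$ a *term* if it is a nonzero real rational function times a product of integer powers of these $\Gamma(\ell)$. The sign changes of a rational function are bounded by the degrees of its numerator and denominator, so $S_m(t)<\infty$. A quotient of terms is a term, and $\nabla t$ is a term or zero.

If $g=t_1+\dots+t_k$ is a sum of $k$ terms, then $\nabla(g/t_k)$ is a sum of at most $k-1$ terms. By (7),
$$S_m(g)\le S_m(t_k)+1+S_m(\nabla(g/t_k)).$$
So $S_m(g)<\infty$ by induction on $k$. Apply this to $f_1$ and $f_2$. ∎

**Lemma 4.** *Let $P$ be $J$ or $L$. Then $P\ne0$, and $S_m\bigl(P(\xi)/P(-\xi)\bigr)=\infty$ for every $m$.*

*Proof.* Up to a nonzero real factor in $K$, the function $P$ equals
$$\widetilde P={}_4F_3(A,B,C,D;E,F,G;1)+\frac{\Gamma[E,F,G]}{\Gamma[A,B,C,D]}\,\Psi,$$
where $\Psi$ is $\Phi_0(q,p)$ or $-\Phi_1(p,q)$. By Lemma 3 and (7), after replacing $m$ by a multiple, it suffices to treat $\widetilde P$.

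The map $\xi\mapsto-\xi$ replaces $A,B,C,D$ by $1-A,\dots,1-D$, and $E,F,G$ by $2-E,2-F,2-G$. Translation by $\lambda$ adds 1 to $A$, subtracts 1 from $D$, and fixes the other parameters.

For positive integers $N,T$, consider the progression $\xi^{(n)}$, $n\in m\mathbb Z$, given by
$$(A,B,C,D;E,F,G)=\bigl(T+n+\tfrac13,\ -N,\ N+1,\ T-n-\tfrac13;\ \tfrac12,\ T+\tfrac34,\ T+\tfrac34\bigr).$$
The numerator parameters of $\Psi$ are $A,\,1+A-E,\,1+A-F,\,1+A-G$ for $J$, and $1+A-E,\dots,1+D-E$ for $L$. At $\pm\xi^{(n)}$, none of these and none of $E,F,G$ is an integer, so $\widetilde P$ is holomorphic there. At each of these points, $B$ or $C$ equals $-N$. Hence the summand containing $\Psi$ vanishes, and the ${}_4F_3$ has only $N+1$ terms.

Fix $N$ and $\theta\in(0,\pi/2)$. Let $T\to\infty$ with $n/T\to\cos\theta$, so that $AD/(FG)\to\sin^2\theta$. Taking limits in the finite sums, and using the multiple-angle formulas [DLMF, 15.4.14 and 15.4.16], gives
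$$\lim\widetilde P(\xi^{(n)})={}_2F_1(-N,N+1;\tfrac12;\sin^2\theta)=\frac{\cos(2N+1)\theta}{\cos\theta},$$
$$\lim\widetilde P(-\xi^{(n)})={}_2F_1(-N,N+1;\tfrac32;\sin^2\theta)=\frac{\sin(2N+1)\theta}{(2N+1)\sin\theta}.$$
In particular $P\ne0$. The quotient of the two limits has sign $(-1)^j$ at $\theta=(2j+1)\pi/(8N+4)$, for $0\le j\le2N$. So for large $T$, the sequence $\widetilde P(\xi^{(n)})/\widetilde P(-\xi^{(n)})$ has at least $2N$ sign changes. Since $N$ is arbitrary, the lemma follows. ∎

**Lemma 5.** (i) *If $\sigma\ne\sigma'$, then $P_\sigma/P_{\sigma'}\notin K$.*
(ii) *$\widehat M_u$ and $\widehat M_v$ are linearly independent over $\mathcal K$.*

*Proof.* (i) Proportionality over $K$ is a $W(D_6)$-invariant equivalence relation on labels. By Lemmas 3 and 4, no label is equivalent to its negative.

Suppose that one class contains $\sigma$ and $\sigma'\ne\pm\sigma$. This class is preserved by the stabilizers of both labels. The stabilizer of $\sigma'$ is generated by reflections and fixes only the line through $\sigma'$, so it contains a reflection that moves $\sigma$. The stabilizer of $\sigma$ acts transitively by conjugation on all reflections that move $\sigma$: their roots are $e_i+e_j$ when $\sigma=\omega$, and $e_4\pm e_j$ when $\sigma=e_4$. Thus the two stabilizers generate $W(D_6)$, which contains $-1$. The class then contains $-\sigma$, a contradiction.

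(ii) Otherwise, Lemma 2 puts the real function $f=\widehat M_{s+\xi_4}/\widehat M_{s-\xi_4}$ in $\mathcal K$. By Lemma 1, $f$ tends to $L(\xi)/L(-\xi)$ as $s\to+\infty$, for almost all real $\xi$. Any finite alternation of signs of this limit, at generic points, is shared by $f$ for large real $s$. So Lemma 4 gives $S_m(f)=\infty$ for all $m$, contradicting Lemma 3. ∎

## 6. Proof of the theorem

**Parts (a) and (b).** By Lemmas 2 and 1, there are $\alpha_i,\beta_i\in R$ with
$$\widehat M_{\tau_i}=\alpha_i\widehat M_u+\beta_i\widehat M_v,\qquad P_{\sigma_i}=\alpha_i^\infty L+\beta_i^\infty J.$$
Put $\delta_1=\alpha_2\beta_3-\alpha_3\beta_2$, and define $\delta_2,\delta_3$ cyclically. These minors lie in $R$, and
$$\sum_i\delta_i\widehat M_{\tau_i}=0,\qquad\sum_i\delta_i^\infty P_{\sigma_i}=0.$$
If some $\delta_i^\infty$ were zero, two of the functions $P_{\sigma_j}$ would be proportional over $K$, contrary to Lemma 5(i). Hence all $\delta_i^\infty$ and all $\delta_i$ are nonzero.

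Both $2\times3$ coefficient matrices therefore have rank 2. By Lemma 5, the pairs $\widehat M_u,\widehat M_v$ and $L,J$ are independent over $\mathcal K$ and $K$ respectively. So each space of relations is one-dimensional, which proves (a).

Any two relations as in (a) must thus have
$$d_i=\kappa\,\nu_{\tau_i}\delta_i,\qquad c_i=\kappa_0\,\delta_i^\infty,$$
with $\kappa\in\mathcal K^\times$ and $\kappa_0\in K^\times$. Taking $\mu=\kappa_0/\kappa$ proves (b).

**Part (c).** Once the labels are fixed, the only choice is the sign $\varepsilon$ of each $L$-weight. Formula (2) gives three rules.

- For two $J$-weights, $dd$ is the Hamming distance of their sign strings.
- For a $J$-weight and an $L$-weight, $dd$ is 2 or 4 according as their labels have positive or negative inner product. It does not depend on $\varepsilon$.
- For two $L$-weights with distinct labels and equal $\varepsilon$, $dd$ is 4 if the labels are opposite and 2 otherwise. Unequal $\varepsilon$ adds 2.

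The first rule gives the $JJJ$ row.

A coherent $LLL$ triple has type 222 if all three signs $\varepsilon$ agree, and 244 otherwise. An incoherent triple $\sigma,-\sigma,\sigma'$ has type 224 if all three agree, 444 if the exceptional sign belongs to $\sigma'$, and 246 if it belongs to $\sigma$ or $-\sigma$.

For a mixed triple, first give all its $L$-weights the same $\varepsilon$. List $dd$ for the two weights of the same kind, followed by their two distances to the third weight. The orbit representatives in [GMS1, §4] have, in order, the patterns
$$\begin{aligned}JLL:&\quad(2;2,2),\ (2;2,4),\ (4;2,4),\ (2;4,4),\\ LJJ:&\quad(2;2,2),\ (2;4,4),\ (2;2,4),\ (4;2,2),\ (4;4,4),\ (4;2,4),\ (6;2,4).\end{aligned}$$
For $JLL$, choosing unequal signs adds 2 to the first entry. For $LJJ$, the sign has no effect. Sorting the entries gives the remaining rows of the table. ∎

## References

- [B] W. N. Bailey, *Generalized Hypergeometric Series*, Cambridge University Press, 1935.
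- [BR] F. J. van de Bult and E. M. Rains, Basic hypergeometric functions as limits of elliptic hypergeometric functions, *SIGMA* 5 (2009), 059; arXiv:0902.0621.
- [BRS] F. J. van de Bult, E. M. Rains and J. V. Stokman, Properties of generalized univariate hypergeometric functions, *Comm. Math. Phys.* 275 (2007); arXiv:math/0607250.
- [DLMF] *NIST Digital Library of Mathematical Functions*, §15.4.
- [FGS] M. Formichella, R. M. Green and E. Stade, Coxeter group actions on ${}_4F_3(1)$ hypergeometric series, arXiv:0810.0518.
- [GMS1] R. M. Green, I. D. Mishev and E. Stade, Relations among complementary and supplementary pairings of Saalschützian ${}_4F_3(1)$ series, arXiv:1409.5966. (There $J$ is called $K$.)
- [GMS2] R. M. Green, I. D. Mishev and E. Stade, Coxeter group actions and limits of hypergeometric series, arXiv:1812.11676.
- [LV] S. Lievens and J. Van der Jeugt, Symmetry groups of Bailey's transformations for ${}_{10}\phi_9$-series, *J. Comput. Appl. Math.* 206 (2007).
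- [Mi] I. D. Mishev, Coxeter group actions on Saalschützian ${}_4F_3(1)$ series and very-well-poised ${}_7F_6(1)$ series, arXiv:1008.1011.
- [R] M. Roy, *Coxeter group actions on complementary pairs of very well-poised ${}_9F_8(1)$ hypergeometric series*, Ph.D. thesis, University of Colorado Boulder. (Quoted as summarized in [GMS2, §§3, 8].)
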